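\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}

\title{The minimum number of colorings of a colorable graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $P_G(k)$ for the number of proper $k$-colorings of a graph $G$. Tomescu's conjecture and its refinements describe how large $P_G(k)$ can be when $G$ has chromatic number $k$. We study how small it can be. We prove that every $k$-colorable graph on $n$ vertices satisfies
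\[
P_G(k)\ge e^{-7n}\prod_{v}k^{\min\{1,\;2-d(v)/(k-1)\}}.
\]
For graphs of minimum degree at least $k-1$, this doubles the exponent given by the Alon--F\"uredi theorem, and the new exponent is best possible. In particular, for $k\le\Delta\le 2k-2$ and large $n$, the least number of $k$-colorings of a $k$-chromatic graph with maximum degree at most $\Delta$ is $k^{(2-\Delta/(k-1))n}e^{O(n)}$, with an absolute implied constant. We find the minimum to the same accuracy for $\ell$-connected graphs, $\ell<k$, with a given number of edges. We also prove a counting version of Brooks' theorem whose growth rate is $(1+o(1))k/e$, which is asymptotically optimal, and a version for $k=3$ which is exactly tight.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. By a {\it $k$-coloring} of $G=(V,E)$ we mean a map $c:V\to[k]$ that gives different colors to the two ends of each edge, and $P_G(k)$ denotes the number of such maps. The graph is {\it $k$-colorable} if $P_G(k)>0$, and {\it $k$-chromatic} if $k$ is the least integer with this property. We write $d(v)$ for the degree of $v$, and we assume throughout that $k\ge 3$.

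The largest possible value of $P_G(k)$ has been studied in many families, including graphs with a given number of edges \cite{LPS} and graphs with given degrees \cite{SSSZ}. Tomescu \cite{To} conjectured that $P_G(k)\le k!(k-1)^{n-k}$ for connected $k$-chromatic graphs of order $n$ when $k\ge4$. Fox, He, and Manners \cite{FoHeMa} proved this, and Sun, Wang, and Zeng \cite{SWZ} recently extended it to any number of colors. Engbers, Erey, Fox, and He \cite{EEFH} determined how the maximum depends on the connectivity and the minimum degree.

Much less is known at the other end of the range. When all degrees are below $k$, greedy coloring always succeeds, and Csikv\'ari (see \cite{Zhao}) used it to show that disjoint unions of cliques have the fewest colorings among regular graphs. For larger degrees a coloring need not exist, and already for maximum degree about $k+\sqrt k$ it is NP-complete to decide whether one does \cite{EHK}. The natural question is then how many colorings must exist if there is one. The standard answer comes from applying a theorem of Alon and F\"uredi to the polynomial $\prod_{uv\in E}(x_u-x_v)$.

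\begin{theorem}[\cite{AF}; see also \cite{BGGSZ}]\label{thm:AF}
If $G$ is a $k$-colorable graph with $n$ vertices and $m$ edges, then
\[
P_G(k)\ge k^{\,n-m/(k-1)}=\prod_{v}k^{\,1-d(v)/(2k-2)}.
\]
\end{theorem}

Given only $n$ and $m$, this is tight up to a factor depending on $k$, but the examples consist of a rigid part together with isolated vertices. Our main result shows that, for large $k$, the exponent doubles once small degrees are excluded.

\begin{theorem}\label{thm:main}
If $G$ is a $k$-colorable graph on $n$ vertices, then
\[
P_G(k)\ge e^{-7n}\prod_{v}k^{\min\{1,\;2-d(v)/(k-1)\}}.
\]
\end{theorem}

For instance, suppose that the maximum degree is $k+O(k/\log k)$. Then either $G$ has no $k$-coloring, or a uniformly random assignment of colors is proper with probability at least $e^{-O(n)}$, where the implied constant does not grow with $k$. Theorem~\ref{thm:AF} gives only about $k^{-n/2}$ for this probability. The next result shows that the exponent in Theorem~\ref{thm:main} is correct for every maximum degree in the relevant range. Here and below, $C_k$ denotes a constant depending only on $k$.

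\begin{theorem}\label{thm:maxdeg}
Let $k\le \Delta\le 2k-2$ and $\gamma=2-\Delta/(k-1)$. Every $k$-colorable graph $G$ on $n$ vertices with maximum degree at most $\Delta$ satisfies
\[
P_G(k)\ge e^{-7n}k^{\gamma n}.
\]
Moreover, for all large $n$ there is a connected $k$-chromatic graph $G^*$ on $n$ vertices with maximum degree at most $\Delta$ and $P_{G^*}(k)\le C_k k^{\gamma n}$.
\end{theorem}

We also treat the families considered in \cite{EEFH}. The number of edges must now be specified, since dense graphs can be uniquely colorable.

\begin{theorem}\label{thm:l-conn}
Let $1\le\ell\le k-1$ and
\[
s=\frac{2(k-1)n-2m}{2(k-1)-\ell}.
\]
If $G$ is a $k$-colorable graph with $n$ vertices, at most $m$ edges and minimum degree at least $\ell$, then
\[
P_G(k)\ge e^{-7n}k^{s}.
\]
Moreover, if $(\ell+1)n/2+2k^2\le m\le (k-1)n$, there is an $\ell$-connected $k$-chromatic graph $G^*$ with $n$ vertices, at most $m$ edges and $P_{G^*}(k)\le C_ke^{n}k^{s}$.
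\end{theorem}

These three theorems are informative when $k$ is large, and they do not give the exact minimum. The remaining two have no factor $e^{-7n}$ and are useful for every $k$. The first is a counting version of Brooks' theorem \cite{Brooks}. Crane, Feghali, Lucke, Sullivan, and Warr \cite[Theorem 12]{CFLSW} recently proved such a statement with $k^{(1/2-o(1))n}$ colorings. We obtain $((1-o(1))k/e)^n$.

\begin{theorem}\label{thm:brooks}
If $G\ne K_{k+1}$ is a connected graph on $n$ vertices with maximum degree at most $k$, then
\[
P_G(k)\ge (k!)^{\frac{(k-2)(n-2)}{k(k-1)}}.
\]
Moreover, there are arbitrarily large connected $k$-regular graphs $G^*$ with $P_{G^*}(k)\le 2(k!)^{n/(k+1)}$.
\end{theorem}

The two growth rates here differ by a factor $1+O(k^{-2}\log k)$.

\begin{theorem}\label{thm:conn}
If $G$ is a connected $k$-colorable graph with $n$ vertices and $m$ edges, then
\[
P_G(k)\ge k(k-1)^{\frac{(k-1)(n-1)-m}{k-2}}.
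\]
In particular, every connected cubic graph other than $K_4$ has at least $3\cdot 2^{n/2-2}$ colorings with three colors, and equality holds for infinitely many cubic graphs.
\end{theorem}

Section~\ref{sec:background} contains the standard facts we use and an outline of the argument. In Section~\ref{sec:conn} we prove an entropy inequality and deduce Theorem~\ref{thm:conn}. Section~\ref{sec:degrees} proves Theorems~\ref{thm:main} and~\ref{thm:brooks} and the lower bounds in Theorems~\ref{thm:maxdeg} and~\ref{thm:l-conn}. The matching constructions are in Section~\ref{sec:constructions}, and the last section states the exact inequalities that we expect to hold.

\section{Background}\label{sec:background}

In this section we fix terminology, record two lemmas, and explain where the factor of two comes from. Logarithms are natural.

The {\it $k$-core} of a graph is its largest subgraph of minimum degree at least $k$; it may be empty. A {\it $(k-1)$-tree} is obtained from $K_k$ by repeatedly adding a vertex joined to a clique of order $k-1$. Such a graph is $(k-1)$-connected, has $(k-1)n-\binom k2$ edges, and has exactly $k!$ colorings with $k$ colors.

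Given a $k$-coloring and colors $a\ne b$, an {\it $\{a,b\}$-chain}, or Kempe chain, is a component of the subgraph induced by the vertices colored $a$ or $b$. Exchanging $a$ and $b$ on a chain produces another $k$-coloring. Chains belonging to different pairs of colors are counted separately.

\begin{notation}
For a graph $G$ with $n$ vertices and $m$ edges, let $D(G)=(k-1)n-m$.
\end{notation}

A graph has at least as many components as vertices minus edges. Summing this over all pairs of colors shows that
\begin{equation}\label{eq:chains}
\text{every $k$-coloring of $G$ has at least $D(G)$ Kempe chains.}
\end{equation}
This count is familiar from the work of Truszczy\'nski \cite{Tr} and Xu \cite{Xu} on uniquely colorable graphs.

The first lemma is the key step in Lov\'asz's proof of Brooks' theorem.

\begin{lemma}[\cite{Lo}]\label{lem:lovasz}
Let $G$ be a $2$-connected $k$-regular graph other than $K_{k+1}$, where $k\ge3$. Then some vertex $v$ has nonadjacent neighbors $u_1,u_2$ such that $G-u_1-u_2$ is connected.
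\end{lemma}

The second is a standard estimate, whose proof we include.

\begin{lemma}\label{lem:log}
If $X$ is a finite sum of independent random variables with values in $[0,1]$ and $\E X>0$, then $\E\log(1+X)\ge\log \E X$.
\end{lemma}

\begin{proof}
For $x\in[0,1]$ and $z\in(0,1)$, convexity gives $z^x\le 1-(1-z)x$. By independence, $\E z^X\le e^{-(1-z)\E X}$. Hence
\[
\E\frac1{1+X}=\int_0^1\E z^X\,dz\le\frac1{\E X},
\]
and Jensen's inequality completes the proof.
\end{proof}

Our proofs reveal a uniformly random $k$-coloring one vertex at a time. Doing this in a random order goes back to Radhakrishnan \cite{Ra}, and Fox, He, and Manners \cite{FoHeMa} used it to bound $P_G(k)$ from above through their Overprediction Lemma. We need an estimate in the opposite direction. If $v$ is the first vertex of $j$ Kempe chains, then $j$ other colors remain possible for $v$, and it contributes entropy $\log(1+j)$. Together with (\ref{eq:chains}), this already reproves Theorem~\ref{thm:AF}.

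To do better, we credit each chain twice, once to the first vertex of each of its two colors. Only one of these two vertices is really first in the chain, but in a random order each has a reasonable chance, and a constant factor in $j$ costs only an additive constant in $\log(1+j)$. The obstacle is that a chain may be a single vertex $u$, which can be credited only once. However, if $d(u)\ge k-1$, then every color missing from the neighborhood of $u$ is balanced by a repeated color there. Moving $u$ to a missing color cuts the chains through these repeated neighbors into smaller parts, and the extra parts make up the loss.

\section{Connected graphs}\label{sec:conn}

In this section we prove Theorem~\ref{thm:conn}. We begin with the entropy inequality, which is modeled on the entropy proof of the edge-isoperimetric inequality for the hypercube.

Let $G$ be $k$-colorable, let $\Omega$ be its set of $k$-colorings, and fix an ordering of $V$. For a vertex $v$, a coloring $\tau$ of the vertices before $v$, and a color $a$, let $\Omega_v(\tau,a)$ be the set of $c\in\Omega$ that extend $\tau$ and have $c(v)=a$.

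\begin{definition}
Nonnegative numbers $w_v(c,b)$, defined for $v\in V$, $c\in\Omega$ and $b\ne c(v)$, are {\it admissible} for the ordering if
\[
\sum_{c\in\Omega_v(\tau,a)}w_v(c,b)\le|\Omega_v(\tau,b)|
\]
for all $v$, all $\tau$, and all colors $a\ne b$.
\end{definition}

\begin{lemma}\label{lem:under}
Suppose the numbers $w_v(c,b)$ are admissible, and let $X_v(c)=\sum_{b\ne c(v)}w_v(c,b)$. If $c$ is uniform on $\Omega$, then
\[
\log P_G(k)\ge\sum_{v\in V}\E_c\log(1+X_v(c)).
\]
\end{lemma}

\begin{proof}
Fix $v$, condition on the coloring $\tau$ of the earlier vertices, and let $p_a$ be the conditional probability that $c(v)=a$. By admissibility,
\[
\E\big[p_{c(v)}(1+X_v)\mid\tau\big]\le\sum_a p_a\Big(p_a+\sum_{b\ne a}p_b\Big)=1.
\]
Jensen's inequality gives $\E[\log(1+X_v)\mid\tau]\le\E[-\log p_{c(v)}\mid\tau]$, and the right side is the entropy of $c(v)$ given $\tau$. Average over $\tau$ and sum over $v$. By the chain rule, the entropies add up to $\log|\Omega|$.
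\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Order $V$ so that every vertex except the first has an earlier neighbor. Put $w_v(c,b)=1$ if $v$ is the first vertex of its $\{c(v),b\}$-chain, and $w_v(c,b)=0$ otherwise. Exchanging the colors on this chain maps $\{c\in\Omega_v(\tau,a):w_v(c,b)=1\}$ injectively into $\Omega_v(\tau,b)$, so these numbers are admissible.

Each chain has one first vertex, so $\sum_vX_v\ge D(G)$ by (\ref{eq:chains}). The first vertex of the ordering has $X_v=k-1$. Any other vertex shares a chain with an earlier neighbor, so it has $X_v\le k-2$, and by concavity $\log(1+X_v)\ge X_v\log(k-1)/(k-2)$. Lemma~\ref{lem:under} now gives
\[
\log P_G(k)\ge\log k+\frac{D(G)-(k-1)}{k-2}\log(k-1),
\]
which is the stated bound. For cubic graphs, use Brooks' theorem and substitute $k=3$ and $m=3n/2$.

For equality, take a tree with $t\ge2$ leaves whose other vertices have degree $3$. For each leaf $x$, add two copies of $K_4$ minus an edge, with missing edges $y_1z_1$ and $y_2z_2$, and add the edges $xy_1$, $z_1y_2$ and $z_2x$. The result is a cubic graph on $n=10t-2$ vertices. In every $3$-coloring $y_i$ and $z_i$ have the same color, so each coloring of the tree extends in $8^t$ ways. The total is $3\cdot2^{2t-3}\cdot 8^t=3\cdot 2^{n/2-2}$.
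\end{proof}

\section{Graphs with given degrees}\label{sec:degrees}

In this section we prove Theorem~\ref{thm:main}, in a stronger form which also contains the lower bound of Theorem~\ref{thm:l-conn}. The main work is the case of minimum degree at least $k$.

\subsection{Graphs of minimum degree at least $k$}

\begin{lemma}\label{lem:core}
If $G$ is a $k$-colorable graph with $n$ vertices, $m$ edges and minimum degree at least $k$, then
\[
\log P_G(k)\ge\frac{2\log k}{k}\,D(G)-\frac{4m}{k}-\frac{3n}{e}.
\]
\end{lemma}

\begin{proof}
We first attach some structure to each $k$-coloring $c$. Let $V_a$ be the set of vertices of color $a$, and let $d_a(u)$ be the number of neighbors of $u$ in $V_a$. A color $a\ne c(u)$ is {\it free} at $u$ if $d_a(u)=0$. Write $f(u)$ for the number of free colors at $u$. Exactly $k-1-f(u)$ colors appear on the neighbors of $u$, so
\begin{equation}\label{eq:surplus}
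\sum_{a:\,d_a(u)\ge1}(d_a(u)-1)=d(u)-(k-1)+f(u)\ge f(u).
\end{equation}
Hence we can choose a set $Q(u)$ of colors, each with $d_a(u)\ge2$, which is minimal subject to
\[
y(u):=\sum_{a\in Q(u)}(d_a(u)-1)\ge f(u).
\]
By minimality, $|Q(u)|\le f(u)$; in particular $Q(u)$ is empty if $f(u)=0$. We make this choice once for each $c$ and $u$, and we say that $u$ {\it yields} to the colors in $Q(u)$.

For an ordered pair $(a,b)$ of distinct colors, consider the subgraph induced by $V_a$ together with those vertices of $V_b$ that do not yield to $a$. An {\it $(a,b)$-piece} is a component $C$ of this subgraph that meets $V_a$. Pieces for different ordered pairs are counted separately. For such a piece let
\[
A(C)=C\cap V_a,\qquad B(C)=\{u\in V_b: u\text{ has a neighbor in }A(C)\},\qquad R(C)=B(C)\setminus C.
\]
Then $C\subseteq A(C)\cup B(C)$, and every vertex of $R(C)$ yields to $a$ and so has a free color. Writing $d(A)=\sum_{x\in A}d(x)$, define
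\[
w(C)=e^{-d(A(C))/k}\prod_{u\in R(C)}\frac{f(u)}{k}\in(0,1],\qquad \cost(C)=|B(C)|-\log w(C).
\]

\bigskip

\noindent\textbf{Claim 1:} {\em For every $k$-coloring $c$, the sum over all of its pieces satisfies}
\[
\sum_C\big(\log k-\cost(C)\big)\ge 2D(G)\log k-4m-\frac{2kn}{e}.
\]

To count the $(a,b)$-pieces, start with $V_a$ as isolated vertices, and add one at a time the vertices $u\in V_b$ that have a neighbor in $V_a$ and do not yield to $a$. Adding $u$ lowers the number of components by at most $d_a(u)-1$. Summing over $(a,b)$ and using (\ref{eq:surplus}), the total number of pieces is at least
\[
(k-1)n-\sum_u\big(d(u)-(k-1)+f(u)-y(u)\big)=2D(G)+\sum_u\big(y(u)-f(u)\big).
\]

Next we bound the total cost. For fixed $(a,b)$ the sets $A(C)$ partition $V_a$, and $|B(C)|$ is at most the number of edges between $A(C)$ and $V_b$. Therefore
\[
\sum_C|B(C)|\le 2m,\qquad \sum_C\frac{d(A(C))}{k}=\frac{(k-1)\cdot 2m}{k}\le 2m.
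\]
A vertex $u$ lies in $R(C)$ for at most $\sum_{a\in Q(u)}d_a(u)\le y(u)+f(u)$ pieces, and each time it adds $\log(k/f(u))$ to the cost. A vertex with $f(u)=0$ has $y(u)=0$ and lies in no set $R(C)$. For a vertex with $f=f(u)\ge1$ and $y=y(u)\ge f$, we have
\[
(y-f)\log k-(y+f)\log\frac kf=(y-f)\log f-2f\log\frac kf\ge-\frac{2k}{e}.
\]
Adding these estimates proves the claim.

\bigskip

Now fix an ordering of $V$. For a coloring $c$, a vertex $v$ and a color $b\ne c(v)$, let $C_{v,b}$ be the $(c(v),b)$-piece containing $v$. Set $w_v(c,b)=w(C_{v,b})$ if $v$ is the first vertex of $A(C_{v,b})\cup B(C_{v,b})$, and $w_v(c,b)=0$ otherwise.

\bigskip

\noindent\textbf{Claim 2:} {\em The numbers $w_v(c,b)$ are admissible.}

Fix $v$, $\tau$ and $a\ne b$. Let $c\in\Omega_v(\tau,a)$ have $w_v(c,b)>0$, and abbreviate $C=C_{v,b}$, $A=A(C)$, $R=R(C)$. Give every vertex of $R$ one of its free colors. Since $R\subseteq V_b$ is independent, the coloring stays proper. None of the new colors is $a$ or $b$, because each vertex of $R$ had color $b$ and has a neighbor of color $a$. Thus $C$ is now an $\{a,b\}$-chain. Exchange $a$ and $b$ on $C$, and call the result $c'$. Only vertices of $A\cup B(C)$ have changed, so $c'\in\Omega_v(\tau,b)$.

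There are $\prod_{u\in R}f(u)$ colorings $c'$ obtained from $c$ in this way. Let $c$ send mass $e^{-d(A)/k}k^{-|R|}$ to each of them, so that it sends $w_v(c,b)$ in total. It suffices to show that each $c'\in\Omega_v(\tau,b)$ receives mass at most $1$.

The coloring $c'$ determines $C$, which is its $\{a,b\}$-chain through $v$. It also determines $A$, which is the set of vertices of $C$ colored $b$ by $c'$. Given $c'$ and $R$, we recover $c$ by exchanging the colors on $C$ and giving $R$ the color $b$. Finally, $R$ is a subset of the neighborhood of $A$, which has at most $d(A)$ vertices. So the mass received by $c'$ is at most
\[
e^{-d(A)/k}\Big(1+\frac1k\Big)^{d(A)}\le1.
\]

\bigskip

We now choose the ordering at random. Give the vertices independent exponential times $t(v)$ of mean $1$, independent of the coloring, and order them by increasing time. Let $X_v=\sum_{b\ne c(v)}w_v(c,b)$, as in Lemma~\ref{lem:under}.

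\bigskip

\noindent\textbf{Claim 3:} {\em For every $k$-coloring $c$,}
\[
\sum_v\E_t\log(1+X_v)\ge\frac1k\sum_C\big(\log k-\cost(C)\big)-\frac ne.
\]

Call the first vertex of $A(C)$ the {\it head} of $C$. Fix $v$, and condition on the times of all vertices of color $c(v)$; write $\E'$ for the conditional expectation. The conditioning determines the set $J$ of colors $b$ for which $v$ is the head of $C_{v,b}$. The sets $B(C_{v,b})$ lie in distinct color classes, none of which is the class of $v$. Hence the variables $w_v(c,b)$ for $b\in J$ are conditionally independent, take values in $[0,1]$, and have conditional means
\[
x_b=e^{-t(v)|B(C_{v,b})|}\,w(C_{v,b}).
\]
Suppose that $j=|J|\ge1$. The quantity $\E'\log(1+X_v)$ is nonnegative, and by Lemma~\ref{lem:log} it is at least $\log\sum_{b\in J}x_b$. Using $j\le k$ and then the AM--GM inequality,
\[
\E'\log(1+X_v)\ge\frac jk\log\sum_{b\in J}x_b\ge\frac jk\log j+\frac1k\sum_{b\in J}\log x_b
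\ge\frac1k\sum_{b\in J}(\log k+\log x_b)-\frac1e,
\]
where the last step uses $(j/k)\log(k/j)\le1/e$. The resulting inequality also holds when $J$ is empty.

Take expectations and sum over $v$. Each piece $C$ has exactly one head, and the expected time of that head is $1/|A(C)|\le1$. So the term $\log x_b$ coming from $C$ has expectation at least $-\cost(C)$, and the claim follows.

\bigskip

By Claim 2, Lemma~\ref{lem:under} applies to every ordering. Averaging it over the times and applying Claims 3 and 1 to each coloring, we obtain
\[
\log P_G(k)\ge\frac1k\Big(2D(G)\log k-4m-\frac{2kn}{e}\Big)-\frac ne,
\]
as required.
\end{proof}

\subsection{Reduction to the $k$-core}

We handle vertices of degree below $k$ by deleting a vertex of minimum degree repeatedly, as in the greedy proof of the Caro--Wei bound. This step loses nothing. Let
\[
\lambda=\frac{\log k!}{\binom k2},\qquad
\varphi(d)=\frac{1}{d+1}\sum_{i=0}^d\log(k-i)\quad(0\le d\le k-1),\qquad
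L_\mu(d)=\mu\Big(k-1-\frac d2\Big).
\]
Thus $\varphi(d)$ is the entropy per vertex of a random $k$-coloring of $K_{d+1}$, and $\sum_vL_\mu(d(v))=\mu D(G)$.

With $g_i=\log\frac{k-i+1}{k-i}$, we have
\[
\varphi(d-1)-\varphi(d)=\frac1{d(d+1)}\sum_{i=1}^d i\,g_i.
\]
This is half a weighted average of the first $d$ terms of a positive increasing sequence, so $\varphi$ is decreasing and concave. Also, $\varphi$ agrees with $L_\lambda$ at $d=k-2$ and $d=k-1$. It follows that
\begin{equation}\label{eq:phi}
\log k-1\le\frac{\log k!}{k}\le\varphi(d)\le L_\lambda(d)\qquad(0\le d\le k-1).
\end{equation}

\begin{definition}
For $0\le\mu\le\lambda$, let $\psi_\mu(d)=\min\{\varphi(d),L_\mu(d)\}$ if $d\le k-1$, and $\psi_\mu(d)=L_\mu(d)$ if $d\ge k$. Put $\Psi_\mu(G)=\sum_v\psi_\mu(d(v))$.
\end{definition}

The function $\psi_\mu$ is concave on $\{0,\dots,k-1\}$ and equals $L_\mu$ for $d\ge k-2$. Hence it is concave on all nonnegative integers.

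\begin{lemma}\label{lem:peel}
Let $0\le\mu\le\lambda$, and let $G$ be a graph whose $k$-core $G'$ is $k$-colorable or empty. Then
\[
\log P_G(k)\ge\Psi_\mu(G)+\log P_{G'}(k)-\mu D(G'),
\]
where the last two terms are zero if $G'$ is empty.
\end{lemma}

\begin{proof}
Write $\psi=\psi_\mu$ and $L=L_\mu$. We first show that
\begin{equation}\label{eq:step}
(d+1)\psi(d)\le d\,\psi(d-1)+\log(k-d)\qquad(0\le d\le k-1).
\end{equation}
For $d=0$ this says $\psi(0)\le\log k$, which is true. For $d\ge1$, if $\psi(d-1)=\varphi(d-1)$, then the right side equals $(d+1)\varphi(d)$, and (\ref{eq:step}) holds.

Otherwise $\psi(d-1)=L(d-1)\le\varphi(d-1)$. Since $L(d-1)$ is the average of $\mu(k-1-i)$ over $0\le i\le d-1$, some such $i$ satisfies $\mu(k-1-i)\le\log(k-i)$. As $\log(1+x)/x$ is decreasing, we also have $\mu(k-1-d)\le\log(k-d)$. Thus
\[
(d+1)\psi(d)\le(d+1)L(d)=dL(d-1)+\mu(k-1-d)\le d\,\psi(d-1)+\log(k-d).
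\]

Now let $v$ be a vertex of minimum degree $d$, and suppose $d\le k-1$. Then $P_G(k)\ge(k-d)P_{G-v}(k)$. Every neighbor of $v$ has degree at least $d$, so by concavity and (\ref{eq:step}),
\[
\Psi_\mu(G)-\Psi_\mu(G-v)\le\psi(d)-d\big(\psi(d-1)-\psi(d)\big)\le\log(k-d).
\]
Repeating this deletion ends at $G'$, and $\Psi_\mu(G')=\mu D(G')$.
\end{proof}

Combining the two lemmas gives the general form of our bound. Its error term involves only the $k$-core.

\begin{theorem}\label{thm:stronger}
Let $G$ be a $k$-colorable graph whose $k$-core has $n'$ vertices. For every $0\le\mu\le\lambda$,
\[
\log P_G(k)\ge\Psi_\mu(G)-6n'.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:peel}, it suffices to show that the $k$-core $G'$ satisfies $\log P_{G'}(k)\ge\mu D(G')-6n'$. This is clear if $D(G')\le0$. Otherwise $G'$ has fewer than $kn'$ edges. Since $k!\le k^{k-1}$, we have $\mu\le\lambda\le 2(\log k)/k$. Lemma~\ref{lem:core} now gives the inequality, because $4+3/e<6$.
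\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma=\sum_v\min\{1,\,2-d(v)/(k-1)\}$. Then $\sigma\le n$, and we may assume $\sigma\ge0$. We have
\[
\psi_\lambda(d)\ge\frac{\log k!}{k}\min\Big\{1,\,2-\frac{d}{k-1}\Big\},
\]
by (\ref{eq:phi}) for $d\le k-1$ and with equality for $d\ge k-1$. Hence Theorem~\ref{thm:stronger} gives $\log P_G(k)\ge\sigma(\log k-1)-6n\ge\sigma\log k-7n$.
\end{proof}

The lower bound in Theorem~\ref{thm:maxdeg} follows at once, since $\gamma\le1$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:l-conn}]
We may assume that $G$ has exactly $m$ edges and that $s\ge0$. Since $2m\ge\ell n$, we have $s\le n$. Choose $\mu$ so that $L_\mu(\ell)=\varphi(\ell)$; by (\ref{eq:phi}), $0\le\mu\le\lambda$. The concave function $\varphi-L_\mu$ is zero at $\ell$ and nonnegative at $k-1$, so $\psi_\mu(d)=L_\mu(d)$ for all $d\ge\ell$. Therefore
\[
\Psi_\mu(G)=\mu D(G)=s\,\varphi(\ell)\ge s\log k-n,
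\]
and we apply Theorem~\ref{thm:stronger}.
\end{proof}

\subsection{Graphs of maximum degree $k$}

For Theorem~\ref{thm:brooks} we can avoid the $k$-core altogether, so no error term appears.

\begin{proof}[Proof of Theorem~\ref{thm:brooks}]
Let $\psi=\psi_\lambda$. This function is decreasing, and
\[
\psi(k)=\frac{\lambda(k-2)}{2}=\frac{(k-2)\log k!}{k(k-1)}.
\]
We must show that $\log P_G(k)\ge(n-2)\psi(k)$.

\medskip

\textbf{Case 1:} $G$ is not $k$-regular. As $G$ is connected with maximum degree at most $k$, its $k$-core is empty. Lemma~\ref{lem:peel} gives $\log P_G(k)\ge\Psi_\lambda(G)\ge n\psi(k)$.

\medskip

\textbf{Case 2:} $G$ is $k$-regular and has a cut-vertex $x$. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected, share only $x$, and each contain a neighbor of $x$. Both graphs have empty $k$-core, and $P_G(k)=P_{G_1}(k)P_{G_2}(k)/k$. By Lemma~\ref{lem:peel},
\[
\log P_G(k)\ge(n-1)\psi(k)+2\psi(k-1)-\log k\ge(n-1)\psi(k),
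\]
since $(k!)^2\ge k^k$.

\medskip

\textbf{Case 3:} $G$ is $k$-regular and $2$-connected. Take $v,u_1,u_2$ from Lemma~\ref{lem:lovasz}, and let $H$ be the simple graph obtained by identifying $u_1$ and $u_2$ to a vertex $z$. Then $P_G(k)\ge P_H(k)$. The graph $H-z$ is connected, its vertices have degree at most $k$ in $H$, and $v$ has degree $k-1$. If the $k$-core of $H$ contained a vertex of $H-z$, it would contain all neighbors of that vertex, and hence eventually $v$. So the $k$-core of $H$ is empty. Finally, $H$ has $n-1$ vertices, at most $kn/2-1$ edges, and minimum degree $k-1$. By Lemma~\ref{lem:peel},
\[
\log P_H(k)\ge\lambda D(H)\ge\lambda\Big((k-1)(n-1)-\frac{kn}2+1\Big)=(n-2)\psi(k).
\]

For the construction, take $t\ge3$ copies of $K_{k+1}$ minus an edge, with missing edges $y_iz_i$, and add the edges $z_iy_{i+1}$, with indices modulo $t$. We call this $k$-regular graph a {\it necklace} with $t$ links. In any $k$-coloring $y_i$ and $z_i$ have the same color, so the number of $k$-colorings is
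\[
((k-1)!)^t\big((k-1)^t+(-1)^t(k-1)\big)\le2(k!)^t.\qedhere
\]
\end{proof}

\section{Graphs with few colorings}\label{sec:constructions}

In this section we construct the graphs $G^*$ of Theorems~\ref{thm:maxdeg} and~\ref{thm:l-conn}. In the main constructions, almost all of the freedom lies in cliques attached to a rigid part.

\subsection{Given maximum degree}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:maxdeg}]
Let $p=\Delta-k+1$, so that $1\le p\le k-1$ and $\gamma=(k-1-p)/(k-1)$. We construct a suitable graph for every $n$ in an arithmetic progression whose first term and difference are bounded in terms of $k$. Each graph has a vertex of degree less than $\Delta$. Attaching a path of bounded length at that vertex covers all other large $n$ and changes only the constant $C_k$.

\medskip

\textbf{Case 1:} $p^2\le k-1$. Join a clique of order $k-1$ completely to an independent set of size $p+1$. This graph has $k+p$ vertices, maximum degree $\Delta$, and exactly $k!$ colorings. Take $t$ copies, and connect consecutive copies by disjoint edges between their independent sets. The result has $n=t(k+p)$ vertices and at most $(k!)^t$ colorings. Now
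\[
\gamma(k+p)=k-\frac{p(p+1)}{k-1}.
\]
If $p=1$, this is at least $k-1$, and $k!\le k^{k-1}$. If $p\ge2$, it is at least $k-2$, and $k!\le k^{k-2}$ because $k\ge5$. In either case $(k!)^t\le k^{\gamma n}$.

\medskip

\textbf{Case 2:} $p^2\ge k$. We build a graph together with $k$ disjoint vertex sets $S_1,\dots,S_k$, each of which is monochromatic in every $k$-coloring. The {\it capacity} of $S_i$ is $\sum_{x\in S_i}(\Delta-d(x))$. Whenever we add an edge to $S_i$, we attach it at a vertex whose current degree is less than $\Delta$; this is possible as long as the capacity is positive. Initially each $S_i$ is a single isolated vertex, with capacity $\Delta\ge k$.

The first operation acts on one set $S_i$. Add a clique $K$ of order $k-1$, and join each of its vertices to one vertex of $S_i$. Then add $p$ new vertices adjacent to all of $K$, and put them in $S_i$. The vertices of $K$ have degree $\Delta$. In every $k$-coloring, $K$ uses exactly the colors not used on $S_i$, so the new vertices receive the color of $S_i$. The operation adds $k-1+p$ vertices, multiplies the number of colorings by $(k-1)!$, and raises the capacity of $S_i$ by $p^2-(k-1)\ge1$.

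Let $t$ be a positive integer, and put
\[
h=(k-1-p)t+k,\qquad r=(p^2-k+1)t.
\]
Apply the first operation $h$ times to each $S_i$, and then add one edge between each pair of these sets. The graph is now connected and $k$-chromatic, and it has $k!\,((k-1)!)^{kh}$ colorings, in all of which the sets $S_i$ have distinct colors. Each $S_i$ has capacity at least $k+(k-1-p)r$.

The second operation adds, for each $i$, a new vertex joined to one old vertex of each $S_j$ with $j\ne i$, and then puts this vertex in $S_i$. It requires capacity $k-1$ in every set, lowers each capacity by $k-1-p$, and leaves the number of colorings unchanged. We can therefore apply it $r$ times, and the capacities remain positive.

The final graph $G^*$ has
\[
n=k\big(1+h(k-1+p)+r\big)=k(k-1)(k-2)t+k+k^2(k-1+p)
\]
vertices. Since $(k-1)!\le k^{k-2}$,
\[
P_{G^*}(k)=k!\,((k-1)!)^{kh}\le C_k\,k^{k(k-2)(k-1-p)t}\le C_k\,k^{\gamma n}.\qedhere
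\]
\end{proof}

\subsection{$\ell$-connected graphs}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:l-conn}]
For $t\ge0$ with $n-t\ell\ge k$, let $G_t$ consist of a $(k-1)$-tree on $n-t\ell$ vertices and $t$ copies of $K_\ell$, each joined to the $(k-1)$-tree by a matching of size $\ell$. The added vertices have degree $\ell<k$, so $G_t$ is $k$-chromatic, and $P_{G_t}(k)\le k!\,k^{t\ell}$. If we delete fewer than $\ell$ vertices, the $(k-1)$-tree stays connected and each matching keeps an edge. Hence $G_t$ is $\ell$-connected. Counting edges gives
\[
D(G_t)=\binom k2+\frac{t\ell(2k-3-\ell)}{2}.
\]

For the largest allowed $t$, the $(k-1)$-tree has fewer than $2k$ vertices, so $G_t$ has at most $2k^2+(\ell+1)n/2\le m$ edges. Let $t$ be the least value for which $G_t$ has at most $m$ edges, and put $G^*=G_t$. If $t=0$, then $P_{G^*}(k)=k!\le k!\,k^s$. Otherwise $(k-1)n-m>D(G_{t-1})$, and so
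\[
s\ge(t-1)\ell\,\frac{2k-3-\ell}{2k-2-\ell}\ge(t-1)\ell-\frac{n}{k-1}.
\]
Therefore $P_{G^*}(k)\le k!\,k^{\ell}\,k^{n/(k-1)}k^s\le C_ke^nk^s$.
\end{proof}

\section{Closing Remarks}

Every recoloring used in the proofs of Theorem~\ref{thm:conn} and Lemma~\ref{lem:core} is a sequence of exchanges on Kempe chains. We may therefore take $\Omega$ to be a single Kempe equivalence class, and both bounds hold for the size of every such class.

We have not determined the exact minimum of $P_G(k)$, and Theorem~\ref{thm:main} gives nothing when the exponent of $k$ is smaller than $7n/\log k$. We expect that the error term in Theorem~\ref{thm:stronger} can be removed. By Lemma~\ref{lem:peel}, this is equivalent to the following statement.

\begin{conjecture}\label{conj:exact}
If $G$ is a $k$-colorable graph with $n$ vertices, $m$ edges and minimum degree at least $k-1$, then
\[
P_G(k)\ge(k!)^{((k-1)n-m)/\binom k2}.
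\]
\end{conjecture}

Equality holds for every disjoint union of $(k-1)$-trees. Theorem~\ref{thm:stronger} proves the conjecture up to a factor $e^{6n}$, and proves it exactly when the $k$-core is empty. The case $k=3$ follows from Theorem~\ref{thm:conn}, since each component $H$ has at least $\max\{6,\,3\cdot2^{D(H)-2}\}\ge6^{D(H)/3}$ colorings.

In the setting of Brooks' theorem, we believe that the necklace with three links is extremal.

\begin{conjecture}
If $G\ne K_{k+1}$ is a connected graph on $n$ vertices with maximum degree at most $k$, then
\[
P_G(k)\ge\frac{k(k-2)}{(k-1)^2}\big((k-1)\,(k-1)!\big)^{n/(k+1)}.
\]
\end{conjecture}

Theorem~\ref{thm:conn} proves the case $k=3$.

Finally, Theorem~\ref{thm:AF} remains true when each vertex has its own list of $k$ colors and at least one list coloring exists. Our argument exchanges colors along Kempe chains, which lists do not allow. It would be interesting to know whether Theorem~\ref{thm:main} holds for list colorings.

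\end{document}
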